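# A coin-tossing proof of Burke's theorem for Bernoulli–geometric queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin (2009) proved that a discrete-time queue with suitably matched Bernoulli–geometric arrival and service batches is reversible, has Bernoulli–geometric queue lengths, and satisfies Burke's theorem. His proof checks a three-variable balance identity in four cases and then multiplies generating functions. We replace both computations by one observation about two coins tossed side by side: a service splits the stationary queue into two independent parts, and the departing part is distributed like an arrival batch. The argument also explains the condition on the parameters and leads to a converse.

## 1. The theorem

For $u,\theta\in(0,1]$, write $Z\sim \mathrm{BG}(u,\theta)$ if $Z$ takes values in $\{0,1,2,\dots\}$ and
$$\mathbb P(Z>k)=u(1-\theta)^k,\qquad k\ge 0 .$$
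This is the Bernoulli–geometric law, denoted $\mathrm{Ber}(u)\mathrm{Geom}(\theta)$ in [9]. It is the law of the number of heads before the first tail in independent coin tosses, when the first toss gives heads with probability $u$ and each later toss gives heads with probability $1-\theta$.

Fix $p,q,\alpha,\beta\in(0,1)$. Let the arrival batches $A_n\sim\mathrm{BG}(p,\alpha)$ and the service batches $S_n\sim\mathrm{BG}(q,\beta)$, $n\in\mathbb Z$, all be independent. Assume $p\beta<q\alpha$, that is, $\mathbb EA_n<\mathbb ES_n$. The queue length at the start of slot $n$ is
$$X_n=\max_{m\le n}\sum_{r=m}^{n-1}(A_r-S_r),$$
which is almost surely finite by the law of large numbers. The queue length $Y_n$ after the arrivals and the number of departures $D_n$ satisfy
$$Y_n=X_n+A_n,\qquad D_n=\min(Y_n,S_n),\qquad X_{n+1}=Y_n-D_n .$$
These sequences are jointly stationary, and $X_n$ depends only on the batches before slot $n$.

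**Theorem 1** (Martin [9, Theorem 4.1]). *Suppose that $p\beta<q\alpha$ and*
$$\frac{\alpha}{1-\alpha}\,\frac{p}{1-p}=\frac{\beta}{1-\beta}\,\frac{q}{1-q}. \tag{1}$$
*Put*
$$c=\frac{\beta}{1-\beta}\,\frac{1-\alpha}{\alpha},\qquad \gamma=\frac{\alpha-\beta}{1-\beta}.$$

(i) *The processes $(X_n)$ and $(Y_n)$ are reversible, and jointly so:*
$$(\dots,X_{-1},Y_{-1},X_0,Y_0,X_1,Y_1,\dots)\overset d=(\dots,X_2,Y_1,X_1,Y_0,X_0,Y_{-1},\dots).$$

(ii) *The departure process $(D_n)_{n\in\mathbb Z}$ has the same law as the arrival process $(A_n)_{n\in\mathbb Z}$.*

(iii) *$X_n\sim\mathrm{BG}(c,\gamma)$ and $Y_n\sim\mathrm{BG}(p+c-pc,\gamma)$.*

(iv) *For every $n$, $X_n$ is independent of $(D_i)_{i<n}$.*

## 2. Earlier proofs, and what is new

Theorem 1 is a version of Burke's theorem [3]. The Bernoulli case goes back to Hsu and Burke [8]. The output theorem for geometric batches is due to Bedekar and Azizoğlu [2]. Draief, Mairesse and O'Connell [5] strengthened it by reversing busy periods.

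The simplest proof of the full theorem that I know of is Martin's. Later work uses the theorem as an input: see Martin and Prabhakar [10, Theorem 5.1], on which McKeown [11] builds. Martin takes the law $\pi=\mathrm{BG}(c,\gamma)$ as given and verifies that
$$\pi(k)\,\mathbb P(Y_0=m\mid X_0=k)\,\mathbb P(X_1=r\mid Y_0=m)$$
is symmetric in $k$ and $r$. Each factor has exceptional boundary values, so the verification has four cases, of which one is printed. The law of $Y_n$ takes a further calculation with generating functions. Martin also sketches a proof by reversing busy periods [9, §4.5]. That route needs a decomposition of the stationary process into excursions, and the sketch does not derive the laws in (iii).

**The new contribution is the proof in Section 3.** It starts from $Y$ instead of $X$ and examines a single service with no arrivals (Lemma 2). It is simpler in three respects.

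* **There is no balance identity to verify and no sum to evaluate.** The computation consists of two products and two conditional probabilities for a pair of coins. Equality of the two conditional probabilities is hypothesis (1).
* **One lemma does all the work.** It gives both stationary laws and the symmetry behind reversibility.
* **The stationary law need not be guessed.** If $\min(Y,S)$ is to have the law of $A$, then necessarily $\mathbb P(Y>k)=\mathbb P(A>k)/\mathbb P(S>k)$. This says $Y\sim\mathrm{BG}(p/q,\gamma)$, and the constant $c$ then comes out of the proof.

Several ideas come from elsewhere. For two independent geometric variables, the minimum is independent of the difference; see Ferguson [7] and Crawford [4]. Lemma 2 is a one-sided version of this fact, in a setting where the two-sided version fails (Section 4.1). One-step independence identities are a standard route to Burke properties in last-passage percolation [1]. The link between product-form equilibria and splitting a mass into independent parts appears in Evans, Majumdar and Zia [6]; see also Ōsawa [12] on quasi-reversible batch queues. The deduction of (ii) and (iv) from (i) is Reich's argument [13], as in [9].

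## 3. The proof

The function $t/(1-t)$ is increasing. So if $p\ge q$, then (1) gives $\beta\ge\alpha$, contradicting $p\beta<q\alpha$. Hence $p<q$, and (1) gives $\beta<\alpha$. Thus $p/q$ and $\gamma$ lie in $(0,1)$.

**Lemma 2.** *Let $Y\sim\mathrm{BG}(p/q,\gamma)$ and $S\sim\mathrm{BG}(q,\beta)$ be independent. Then $D=\min(Y,S)$ and $R=Y-D$ are independent, with $D\sim\mathrm{BG}(p,\alpha)$ and $R\sim\mathrm{BG}(c,\gamma)$.*

*Proof.* Generate $Y$ and $S$ by tossing their coins side by side, in rounds $0,1,2,\dots$. Then $D$ is the length of the initial run of rounds showing two heads. The probability of two heads is $(p/q)\,q=p$ in round $0$, and $(1-\gamma)(1-\beta)=1-\alpha$ in each later round. So $D\sim\mathrm{BG}(p,\alpha)$.

Given $D=k$, round $k$ is conditioned not to show two heads, and later rounds are unaffected. We then have $R>j$ exactly when round $k$ shows heads for $Y$ and tails for $S$, and the next $j$ tosses for $Y$ are heads. Hence
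$$\mathbb P(R>j\mid D=k)=c_k(1-\gamma)^j,\qquad c_0=\frac{(p/q)(1-q)}{1-p},\qquad c_k=\frac{(1-\gamma)\beta}{\alpha}\quad(k\ge1). \tag{2}$$
The last fraction is $c$, and the equation $c_0=c$ is (1) rearranged. So, whatever the value of $D$, the conditional law of $R$ is $\mathrm{BG}(c,\gamma)$. ∎

*Proof of Theorem 1.*

**(iii).** Let $A\sim\mathrm{BG}(p,\alpha)$ be independent of the variables in the lemma. One step of the Markov chain $(Y_n)$ turns $Y=R+D$ into $R+A$. By the lemma, this replaces one of two independent summands by a fresh copy, so the law $\mathrm{BG}(p/q,\gamma)$ is invariant.

The chain is irreducible, since it moves from $y$ to $y'$ with probability at least $\mathbb P(S\ge y)\,\mathbb P(A=y')>0$. Its invariant law is therefore unique, and $Y_n\sim\mathrm{BG}(p/q,\gamma)$.

The lemma now applies to $(Y_n,S_n)$. It shows that $X_{n+1}\sim\mathrm{BG}(c,\gamma)$ and $D_n\sim\mathrm{BG}(p,\alpha)$, and that they are independent. Finally, $p/q=\mathbb P(X_{n+1}+D_n>0)=p+c-pc$.

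**(i).** The pair $(X_n,A_n)$ also has independent entries with these same two laws. Since $X_n+A_n=Y_n=X_{n+1}+D_n$,
$$\text{all the pairs }(X_n,Y_n)\text{ and }(X_{n+1},Y_n),\ n\in\mathbb Z,\text{ have the same law.} \tag{3}$$
The interlaced sequence $\dots,X_0,Y_0,X_1,Y_1,\dots$ is Markov, because each step uses a fresh batch. Its reversal is Markov too, because the Markov property is symmetric in time. The law of a Markov sequence is determined by the laws of its consecutive pairs. By (3), these agree for the two sequences in (i). Thus
$$(X_n,Y_n)_{n\in\mathbb Z}\overset d=(X_{1-n},Y_{-n})_{n\in\mathbb Z}.$$

**(ii) and (iv).** Subtracting the first coordinate from the second gives
$$(X_n,A_n)_{n\in\mathbb Z}\overset d=(X_{1-n},D_{-n})_{n\in\mathbb Z}.$$
So the $D_n$ are i.i.d. with the law of $A_0$, which is (ii). Also, $X_0$ is independent of $(A_i)_{i\ge0}$, so $X_1$ is independent of $(D_i)_{i\le0}$. By stationarity this is (iv). ∎

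## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 The lemma is one-sided

Lemma 2 says that $\min(Y,S)$ is independent of $(Y-S)_+$. It need not be independent of $Y-S$. For example, $p=\beta=\frac14$ and $q=\alpha=\frac12$ satisfy the hypotheses, and the coins give
$$\mathbb P(S>Y\mid D=0)=\tfrac13,\qquad \mathbb P(S>Y\mid D=1)=\tfrac12 .$$

### 4.2 Boundary cases and continuous workload

The proof covers the following models directly, without passing to a limit.

* *Geometric batches* ($p=q=1$, $\beta<\alpha<1$). The value $D=0$ does not occur, so $c_0$ plays no role and no condition replaces (1).

* *Bernoulli batches* ($\alpha=\beta=1$, $p<q<1$). Define $c=1-\gamma=\frac{p(1-q)}{q(1-p)}$. Then $D\in\{0,1\}$, and $c_0=c_1=c$ in (2).

* *Bernoulli–exponential batches* [9, §4.4]. Here $\mathbb P(A>x)=pe^{-\alpha x}$ and $\mathbb P(S>x)=qe^{-\beta x}$ for $x\ge0$, with $0<p<q<1$ and $\alpha p/(1-p)=\beta q/(1-q)$. Put $\gamma=\alpha-\beta>0$ and take $\mathbb P(Y>x)=(p/q)e^{-\gamma x}$. Multiplying tails gives $D\overset d=A$. The analogue of (2) is $\mathbb P(R>t\mid D=x)=c_xe^{-\gamma t}$, with $c_0$ as before and
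$$c_x=\frac{q\beta e^{-\beta x}\cdot(p/q)e^{-\gamma x}}{p\alpha e^{-\alpha x}}=\frac\beta\alpha=c_0\qquad(x>0).$$
In (iii), exponential tails of rate $\gamma$ replace geometric tails, and $c=\beta/\alpha$.

In all three models, uniqueness of the invariant law follows by coupling. Two queues fed the same batches stay ordered, so they agree from the first time the larger one empties. This time is almost surely finite because $\mathbb EA<\mathbb ES$. The rest of the proof is unchanged.

### 4.3 A converse

Martin [9, §4.5] shows that (1) is necessary for (i) when the batches are assumed to be Bernoulli–geometric. Under a mild support condition, the independence in Lemma 2 forces the Bernoulli–geometric form as well. This is a characterization in the spirit of [4, 7].

**Proposition 3.** *Consider the stationary queue driven by two independent i.i.d. sequences $(A_n)$ and $(S_n)$ of non-negative integers. Suppose that $0<\mathbb EA_0<\mathbb ES_0<\infty$, $\mathbb P(S_0=0)>0$ and $\mathbb P(S_0=1)>0$. If $X_1$ and $D_0$ are independent, then $A_0\sim\mathrm{BG}(p,\alpha)$ and $S_0\sim\mathrm{BG}(q,\beta)$ for some parameters satisfying either (1) or $\alpha=\beta=1$.*

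Each of (i) and (iv) implies that $X_1$ and $D_0$ are independent. So, within this class of queues, each of them characterizes the queues of Theorem 1 together with the Bernoulli queues.

*Proof.* Write $(Y,S,D,R)=(Y_0,S_0,D_0,X_1)$, $s_k=\mathbb P(S=k)$ and $d_k=\mathbb P(D=k)$. The variables $Y$ and $S$ are independent, and $\mathbb P(Y>0)>0$. Hence $d_0$, $d_1$ and $\kappa=\mathbb P(R>0)$ are all positive. Independence of $D$ and $R$ gives
$$s_k\,\mathbb P(Y>k+j)=d_k\,\mathbb P(R>j),\qquad j,k\ge0 .$$
Comparing $k=0$ with $k=1$, we find
$$\mathbb P(Y>j+1)=\frac{d_1s_0}{d_0s_1}\,\mathbb P(Y>j),\qquad j\ge 0.$$
The ratio is positive, and it is less than $1$ because $Y$ is finite. So $Y\sim\mathrm{BG}(u,\gamma)$ for some $u\in(0,1]$ and $\gamma\in(0,1)$.

Independence also gives $(1-\kappa)\,\mathbb P(D=k,R>0)=\kappa\,\mathbb P(D=k,R=0)$, that is,
$$(1-\kappa)\,s_k\,\mathbb P(Y>k)=\kappa\,\mathbb P(Y=k)\,\mathbb P(S\ge k).$$
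For $k\ge1$ this reads $(1-\kappa)(1-\gamma)s_k=\kappa\gamma\,\mathbb P(S\ge k)$. The right side is positive at $k=1$, so $\kappa<1$. Thus there is a constant $\beta\in(0,1]$ with $s_k=\beta\,\mathbb P(S\ge k)$ for all $k\ge1$. This means $S\sim\mathrm{BG}(q,\beta)$, where $q=1-s_0\in(0,1)$.

Define $p=uq$ and $1-\alpha=(1-\gamma)(1-\beta)$. The coin argument up to and including (2) did not use (1). It shows that $D\sim\mathrm{BG}(p,\alpha)$, and independence forces $c_0=c_1$. If $\beta<1$, this equality is (1). If $\beta=1$, then $\alpha=1$.

Finally, $X_0+A_0=X_1+D_0$. Both sums have independent terms, and $X_0\overset d=X_1$. Cancelling $\mathbb Ez^{X_0}>0$ from their generating functions, for $0<z\le1$, gives $A_0\overset d=D_0$. ∎
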